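\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Periodic points of general rational maps]{Periodic points of general rational maps on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be any separable dominant rational self-map of $\P^d$ of degree at least $2$, and let $A$ be a very general projective transformation. We prove that every infinite set of periodic points of $A\circ f$ is Zariski dense, and so is every infinite orbit. We also count the periodic points exactly. No assumption is made on the dynamical degrees. In particular, these statements hold for a very general member of every component of the space of Cremona maps of a given degree at least $2$, in every dimension and characteristic.
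\end{abstract}

\maketitle

\section{Introduction}

Using a theorem of Hrushovski \cite{Hr}, Fakhruddin \cite{Fa03} showed that polarized endomorphisms have Zariski dense periodic points. Xie classified the birational surface maps with this property \cite{Xi15}, and later proved it for all cohomologically hyperbolic maps \cite{Xi24}, that is, for maps with one dynamical degree strictly larger than all the others. These proofs lift isolated periodic points from a finite field, and hyperbolicity is what makes the points isolated. From dimension $3$ on, whole components of the space of Cremona maps have a very general member that is not hyperbolic. In this article we treat the very general member of every component, and obtain a much stronger conclusion than density.

To state the results, let $\bk$ be an algebraically closed field of any characteristic, let $d\geq2$, and let $f:\P^d\dashrightarrow\P^d$ be a separable dominant rational map with graph $\Gamma(f)$. Its $i$-th degree $\delta_i=\deg_i(f)$ is the intersection number of $\Gamma(f)$ with $V\times W$, where $V$ and $W$ are linear subspaces of dimension $i$ and codimension $i$ respectively. \emph{We assume throughout that $f$ is not linear}, so $\delta_1\geq2$. For $A\in\PGL_{d+1}(\bk)$ we put
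$$f_A=A\circ f.$$
Let $\bk_0\subseteq\bk$ be the algebraic closure of the field generated by the coefficients of $f$. We call $A$ \emph{generic} if it lies in no proper closed subset of $\PGL_{d+1}$ defined over $\bk_0$. If $\bk$ is uncountable, a very general $A$ is generic.

A point, or an irreducible subvariety, is \emph{periodic} if the orbit of its generic point is well defined and periodic. A periodic point is \emph{non-critical} if the map is \'etale along its orbit.

\begin{thm}\label{main}
Let $A$ be generic.
\begin{enumerate}
\item[(i)] The map $f_A$ has infinitely many periodic points, and every proper closed subset of $\P^d$ contains only finitely many of them.
\item[(ii)] The only periodic subvarieties of $f_A$ are points and $\P^d$. Every well-defined infinite orbit in $\P^d(\bk)$ is Zariski dense.
\end{enumerate}
\end{thm}

Part (i) solves the dynamical Manin--Mumford problem for the periodic points of $f_A$. Part (ii) is the strongest possible form of the Zariski dense orbit conjecture for this map.

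The closest earlier result is Fakhruddin's theorem \cite{Fa14} on the generic \emph{endomorphism} of $\P^d$ in characteristic $0$, which also covers preperiodic points and infinite subsets of orbits. There all the coefficients of the map are independent. Here $f$ is arbitrary: it may have indeterminacy points and contract hypersurfaces, and only $d^2+2d$ parameters are free, whatever its degree. For H\'enon maps of the plane, the Manin--Mumford problem was raised by Dujardin and Favre \cite{DF} and recently solved by Gauthier and Zhang \cite{GZ}. Their reversible examples show that (i) can fail for special maps of positive entropy.

The periodic points can be counted exactly.

\begin{thm}\label{count}
Let $A$ be generic and $n\geq1$. The graph of $f_A^n$ meets the diagonal transversally, in exactly
$$\delta_0^n+\delta_1^n+\dots+\delta_d^n$$
points. Each of them is a non-critical periodic point whose $d$ multipliers are multiplicatively independent.
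\end{thm}

Thus the Artin--Mazur zeta function of $f_A$ is $\prod_i(1-\delta_iz)^{-1}$. For general upper bounds, and for asymptotic counts for birational surface maps, see \cite{DNT,Li}. The intersection number in Theorem \ref{count} is $\sum_i\deg_i(f_A^n)$, and $\deg_i(f_A^n)\leq\delta_i^n$ always holds. So the dynamical degrees of $f_A$ are the $\delta_i$; compare \cite{DV,Vi}, where the ergodic theory of such twists is studied. For example, the standard involution $[x_0^{-1}:\dots:x_3^{-1}]$ of $\P^3$ has degrees $1,3,3,1$. Its generic twist is not cohomologically hyperbolic, and has $2\cdot3^n+2$ points of period dividing $n$.

\begin{cor}\label{cremona}
If $A$ is generic, $f_A$ preserves no rational fibration whose base has dimension strictly between $0$ and $d$. If $\bk$ is uncountable, this property and the conclusions of Theorems \ref{main} and \ref{count} hold for a very general member of every irreducible component of the space of birational maps of $\P^d$ of a given degree at least $2$.
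\end{cor}

The first birational maps of positive entropy known to us that are neither hyperbolic nor fibered are those of \cite{BCK}. Over a field such as $\overline{\mathbb Q}$ there is no generic $A$, but the density statement survives.

\begin{thm}\label{anyfield}
Suppose $\bk$ is not algebraic over a finite field. The set of $A\in\PGL_{d+1}(\bk)$ for which the non-critical periodic points of $f_A$ are Zariski dense is itself Zariski dense.
\end{thm}

These results fall short of a classification like that of \cite{Xi15}. We do not know whether \emph{every} map with first dynamical degree greater than $1$ and no invariant fibration has Zariski dense periodic points.

Our strategy replaces reduction modulo a prime by a degeneration of $A$. When $A$ tends to the closed orbit of the space of complete collineations, every periodic orbit is trapped in one of $d+1$ horseshoes, the $i$-th being coded by $\delta_i$ symbols. This gives Theorem \ref{count}. The difference between two nearby points of a horseshoe is, to first order, an explicit product of matrices. The coordinates of these products have independent absolute values, so they satisfy no fixed equation. This gives Theorem \ref{main}(i). For (ii) we combine the same picture with the Galois action on multipliers.

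The degeneration is a projective version of the anti-integrable limit of Aubry and Abramovici \cite{AA}. Non-archimedean horseshoes for H\'enon maps appear in \cite{ADP}, and twisting by a strongly contracting linear map is used in \cite{CDX,Vi}. The use of independent multipliers to restrict invariant germs comes from \cite{ABR}.

The article has seven sections. Section \ref{notation} fixes notation and Section \ref{horseshoe} constructs the horseshoes. Theorem \ref{count} is proved in Section \ref{counting}, Theorem \ref{main} in Sections \ref{density} and \ref{subvarieties}, and Theorem \ref{anyfield} in Section \ref{small}.

\section{Background and Notation}\label{notation}

\subsection{Two flags in general position}
We use homogeneous coordinates $x_0,\dots,x_d$ on the source and $y_0,\dots,y_d$ on the target, and put
$$V_i=\{x_j=0\text{ for }j>i\},\qquad W_i=\{y_j=0\text{ for }j<i\}.$$
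Let $(g,h)$ be the generic point of $\PGL_{d+1}^2$ over $\bk_0$, and let $\kappa$ be an algebraic closure of $\bk_0(g,h)$. Put $\varphi=h\circ f\circ g$, let $\Gamma$ be its graph, and set
$$\Sigma_i=\Gamma\cap(V_i\times W_i).$$
The elements $\alpha=(a,b)$ of $\Sigma_i$ are the \emph{symbols of index $i$}.

\begin{lem}\label{position}
\begin{enumerate}
\item[(a)] $\Gamma\cap(V_i\times W_j)=\emptyset$ if $j>i$.
\item[(b)] $\Sigma_i$ is a transverse intersection with $\delta_i$ points. For $(a,b)\in\Sigma_i$, the map $\varphi$ is defined and \'etale at $a$.
\item[(c)] If $i<d$, distinct symbols of index $i$ have distinct second components.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X^\circ$ be the dense open set where $f$ is defined and \'etale. A general translate of $V_i\times W_j$ has codimension $d-i+j$, so it misses any given subvariety of $\P^d\times\P^d$ of smaller dimension. This gives (a) and the second assertion of (b).

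Consider the triples $(a,V,W)$ with $a\in X^\circ\cap V$ and $f(a)\in W$, where $\dim V=\operatorname{codim}W=i$. They form an irreducible variety of the same dimension as the space of pairs $(V,W)$. The non-transverse triples form a proper closed subset, which cannot dominate that space. This proves (b).

For (c), the pairs $a\neq a'$ in $X^\circ$ with $f(a)=f(a')$ form a variety of dimension at most $d$. The conditions $a,a'\in V$ and $f(a)\in W$ cannot hold if $i=0$, and otherwise have codimension $2(d-i)+i>d$.
\end{proof}

Fix $i$. By (a), every symbol of index $i$ lies in the affine chart $x_i=y_i=1$. In this chart we write $x=(x^u,x^s)$, where
$$x^u=(x_{i-1},\dots,x_0),\qquad x^s=(x_{i+1},\dots,x_d),$$
and similarly $y=(y^u,y^s)$. Note the order of the coordinates in $x^u$. When $i=0$ or $i=d$, one block is empty and all statements about it are void.

By transversality, $(p,q)=(y^u,x^s)$ are local coordinates on $\Gamma$ at each $\alpha=(a,b)\in\Sigma_i$. Hence $\Gamma$ is given near $\alpha$ by power series over $\kappa$:
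$$x^u=U_\alpha(p,q),\qquad y^s=S_\alpha(p,q),\qquad U_\alpha(0)=a^u,\quad S_\alpha(0)=b^s.$$
Both projections of $\Gamma$ are \'etale at $\alpha$, so the matrices
$$G_\alpha=\partial_pU_\alpha(0),\qquad H_\alpha=\partial_qS_\alpha(0)$$
are invertible.

A square matrix $G$ is called \emph{regular} if its leading principal minors are nonzero. It then factors uniquely as $G=\ell u$, with $\ell$ lower unitriangular and $u$ upper triangular. A pair $(G,v)$, with $v$ a vector, is \emph{regular} if moreover all coordinates of $\ell^{-1}v$ are nonzero.

\begin{lem}\label{regular}
All $G_\alpha$ and $H_\alpha$ are regular. If $\alpha=(a,b)$ and $\alpha'=(a',b')$ are distinct symbols of index $i$, the pairs $(G_\alpha,a'^u-a^u)$ and $(H_\alpha,b'^s-b^s)$ are regular.
\end{lem}

\begin{proof}
By Lemma \ref{position}, each of the two vectors is nonzero unless its block is empty. Replace $(g,h)$ by $(g\beta,\gamma h)$, where $\beta$ and $\gamma$ act in the chart by block diagonal linear maps $(\beta_u,\beta_s)$ and $(\gamma_u,\gamma_s)$. These maps preserve $V_i$ and $W_i$. They transform the two pairs by
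$$(G,v)\mapsto(\beta_u^{-1}G\gamma_u^{-1},\beta_u^{-1}v),\qquad(H,v)\mapsto(\gamma_sH\beta_s,\gamma_sv).$$
Both actions are transitive on pairs consisting of an invertible matrix and a nonzero vector, and regularity is a nonempty open condition. So for any $(g,h)$ satisfying Lemma \ref{position}, the statement holds for a general $(g\beta,\gamma h)$. The constructible set where it holds is therefore dense, and contains the generic point.
\end{proof}

\subsection{A model for the generic twist}\label{model}
Let $R=\kappa[[t_1,\dots,t_d]]$, and let $L$ be the field of Hahn series over $\kappa$ with real exponents. It is complete and algebraically closed, its residue field is $\kappa$, and $|L^*|=\mathbb R_{>0}$. We embed $R$ in $L$ by sending the $t_j$ to monomials such that $|t_1|,\dots,|t_d|$ are less than $1$ and multiplicatively independent. Vectors carry the maximum norm, and $\bar x\in\P^d(\kappa)$ denotes the reduction of $x\in\P^d(L)$. Put
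$$\tau_j=t_1\cdots t_j,\qquad T=\diag(\tau_0,\dots,\tau_d),\qquad A=gTh.$$
Then $A$ is generic over $\bk_0$, and
$$F:=g^{-1}\circ f_A\circ g=T\circ\varphi.$$
We identify $f_A$ with $F$ through $g$. Let $K=\bk_0(A)\subseteq\Frac R$, and let $\overline K$ be its algebraic closure in $L$.

Any two generic elements of $\PGL_{d+1}$ generate isomorphic extensions of $\bk_0$. So it suffices to prove Theorem \ref{count} for this $A$. It will follow that all periodic points are defined over $\overline K$, so the same reduction applies to Theorem \ref{main}(i). Finally, a periodic subvariety over an extension of $\overline K$ can be spread out and specialized to one of the same dimension over $\overline K$. Hence the first assertion of Theorem \ref{main}(ii) also need only be proved over $\overline K$.

\section{A formal horseshoe}\label{horseshoe}

Fix $i$. Let $B$ and $C$ be square matrices of indeterminates, of sizes $i$ and $d-i$. Put $\sR=\kappa[[B,C]]$, with maximal ideal $\m$. Let $T_{B,C}$ be the projective transformation given in the $i$-th chart by
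$$(y^u,y^s)\mapsto(B^{-1}y^u,Cy^s).$$
For a word $w\in\Sigma_i^\Z$, an orbit of $T_{B,C}\circ\varphi$ that is near $w_n$ at each time $n$ is a solution of
\begin{equation}\label{system}
p_n=B\,U_{w_{n+1}}(p_{n+1},q_{n+1}),\qquad q_{n+1}=C\,S_{w_n}(p_n,q_n).
\end{equation}
The right-hand sides define an $\m$-adic contraction. So \eqref{system} has a unique solution with entries in $\m$. We set
$$x(w)=(U_{w_0}(p_0,q_0),q_0)\in\sR^d.$$
Then $T_{B,C}\circ\varphi$ sends $x(w)$ to $x(\sigma w)$, where $\sigma$ is the shift. If $w$ and $w'$ agree on $[-N,N]$, then $x(w)\equiv x(w')$ modulo $\m^N$.

We may also solve \eqref{system} at the times $n\geq0$ only, with $q_0=q$ a free variable. This gives $p_0=P_w(q)$ with $P_w\in\m\sR[[q]]^i$. Solving at the times $n\leq0$ with $p_0=p$ free gives $q_0=Q_w(p)$ with $Q_w\in\m\sR[[p]]^{d-i}$. Put
$$\xi_w=p-P_w(q),\qquad\eta_w=q-Q_w(p).$$
These are the equations of the local stable and unstable manifolds of $x(w)$. They vanish at $x(w)$, and $\sR[[p,q]]=\sR[[\xi_w,\eta_w]]$.

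\begin{lem}\label{displacement}
Let $w,w'\in\Sigma_i^\Z$ satisfy $w_0=w'_0$. Write $w_k=(a_k,b_k)$ and $w'_k=(a'_k,b'_k)$.
\begin{enumerate}
\item[(i)] If $w'_k=w_k$ for all $k>0$, then $\xi_w(x(w'))=0$. Otherwise let $n>0$ be minimal with $w'_n\neq w_n$. Then
$$\xi_w(x(w'))=BG_1BG_2\cdots G_{n-1}Bv,$$
where $G_k\equiv G_{w_k}$ and $v\equiv a'^u_n-a^u_n$ modulo $\m$.
\item[(ii)] If $w'_k=w_k$ for all $k<0$, then $\eta_w(x(w'))=0$. Otherwise let $m>0$ be minimal with $w'_{-m}\neq w_{-m}$. Then
$$\eta_w(x(w'))=CH_1CH_2\cdots H_{m-1}Cv',$$
where $H_k\equiv H_{w_{-k}}$ and $v'\equiv b'^s_{-m}-b^s_{-m}$ modulo $\m$.
\end{enumerate}
\end{lem}

\begin{proof}
Reversing time in \eqref{system} exchanges $(p,U,B)$ with $(q,S,C)$, so we only prove (i). The first assertion follows from uniqueness.

Compare the solution for $w'$ with the forward solution for $w$ that has the same $q_0$. Write $\hat p_k,\hat q_k,\hat U_k,\hat S_k$ for the differences of the corresponding quantities at time $k$. Then $\hat q_0=0$ and $\hat p_0=\xi_w(x(w'))$. For $0\leq k<n$ the symbols agree, so
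$$\hat U_k=G'_k\hat p_k+E_k\hat q_k,\qquad\hat S_k=E'_k\hat p_k+H'_k\hat q_k$$
for some matrices over $\sR$, with $G'_k\equiv G_{w_k}$ modulo $\m$.

Suppose that $k\leq n-2$ and $\hat q_k=M_k\hat p_k$ for a matrix $M_k$ over $\sR$; this holds for $k=0$. Put $N=C(E'_k+H'_kM_k)$. By \eqref{system}, $\hat p_k=B\hat U_{k+1}$ and $\hat q_{k+1}=N\hat p_k$. Hence
$$\hat U_{k+1}=G_{k+1}\hat p_{k+1},\qquad\text{where }G_{k+1}=(1-E_{k+1}NB)^{-1}G'_{k+1}.$$
It follows that $\hat p_k=BG_{k+1}\hat p_{k+1}$ and $\hat q_{k+1}=NBG_{k+1}\hat p_{k+1}$, so the induction continues. At the last step, $\hat p_{n-1}=B\hat U_n$ and $\hat U_n\equiv a'^u_n-a^u_n$.
\end{proof}

\begin{lem}\label{derivative}
Suppose $\sigma^nw=w$. The $n$-th iterate of $T_{B,C}\circ\varphi$ is \'etale at $x(w)$ and preserves the germs $\{\eta_w=0\}$ and $\{\xi_w=0\}$. The differential of its inverse on the first germ, and its differential on the second, are
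$$M^u=BG_1\cdots BG_n,\qquad M^s=CH_1\cdots CH_n,$$
where $G_k\equiv G_{w_k}$ and $H_k\equiv H_{w_{-k}}$ modulo $\m$.
\end{lem}

\begin{proof}
The map is \'etale along the orbit by Lemma \ref{position}(b). A backward solution for $\sigma w$ restricts to one for $w$. So the local inverse sends $\{\eta_{\sigma w}=0\}$ to $\{\eta_w=0\}$. In the coordinate $p$ it is $p\mapsto BU_{w_1}(p,Q_{\sigma w}(p))$. Its differential is $BG_1$ with $G_1\equiv G_{w_1}$, since $Q_{\sigma w}\equiv0$. Composing along the orbit gives $M^u$. The case of $M^s$ is symmetric.
\end{proof}

\section{Counting periodic points}\label{counting}

In the $i$-th chart, $T$ is the specialization of $T_{B,C}$ at
\begin{equation}\label{special}
\begin{aligned}
B&=\diag(t_i,\ t_it_{i-1},\ \dots,\ t_i\cdots t_1),\\
C&=\diag(t_{i+1},\ t_{i+1}t_{i+2},\ \dots,\ t_{i+1}\cdots t_d).
\end{aligned}
\end{equation}
Unless stated otherwise, we now apply the resulting homomorphism $\sR\to R\subseteq L$ to the objects of Section \ref{horseshoe}, and keep their names. The diagonal entries $B_j$ of $B$ have strictly decreasing absolute values, and so do the entries $C_j$ of $C$. Together, these $d$ absolute values are multiplicatively independent.

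A \emph{chain} is a sequence of points $(x^{(n)},y^{(n)})\in\Gamma(L)$ such that $x^{(n+1)}=Ty^{(n)}$. Every orbit of $F$ gives a chain, but chains may also pass through indeterminacy points. The \emph{index} $i_n$ of a chain at time $n$ is the least $j$ for which the $j$-th coordinate of $\bar y^{(n)}$ is nonzero.

\begin{lem}\label{chain}
Along any chain, $i_{n+1}\leq i_n$. If $i_{n+1}=i_n=i$, then $(x^{(n+1)},y^{(n+1)})$ reduces to a symbol of index $i$.
\end{lem}

\begin{proof}
Put $y=y^{(n)}$ and $i=i_n$. For $j>i$ we have $|y_j|\leq|y_i|$, so $|\tau_jy_j|<|\tau_iy_i|$. Hence $\bar x^{(n+1)}\in V_{i_n}$. By definition $\bar y^{(n+1)}\in W_{i_{n+1}}$. Now apply Lemma \ref{position}(a).
\end{proof}

The points of $\Gamma(L)$ that reduce to a symbol $\alpha$ are parametrized by the open unit polydisc in $(p,q)$, through $U_\alpha$ and $S_\alpha$. So a chain of constant index is a solution of \eqref{system} in this polydisc. Put $\epsilon=\max_j|t_j|$. The right-hand sides of \eqref{system} are $\epsilon$-Lipschitz there. This gives the following \emph{shadowing property}: if a chain reduces to $w_n\in\Sigma_i$ for all $|n|\leq N$, then
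\begin{equation}\label{shadow}
|x^{(0)}-x(w)|\leq\epsilon^N.
\end{equation}
In the same way, if it reduces to $w_n$ for all $n\leq0$, then $\eta_w(x^{(0)})=0$.

\begin{proof}[Proof of Theorem \ref{count}]
The endpoints of the chains of length $n$ form a closed subset of $\P^d\times\P^d$ containing $\Gamma(F^n)$. So any point of $\Gamma(F^n)$ on the diagonal is the start of a bi-infinite chain of period $n$. By Lemma \ref{chain} this chain has a constant index $i$. By \eqref{shadow} the point is $x(w)$ for a word $w\in\Sigma_i^\Z$ with $\sigma^nw=w$.

Conversely, every such word gives a non-critical periodic point. The word is recovered by reducing the orbit, and symbols of different indices are distinct by Lemma \ref{position}(a). So there are exactly $\sum_i\delta_i^n$ points.

Expand the trace of $\bigwedge^rM^u$ by the Cauchy--Binet formula. The leading principal minors of the $G_k$ are units, so one term strictly dominates the others. Its absolute value is $|B_1\cdots B_r|^n$. The Newton polygon of the characteristic polynomial then shows that
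\begin{equation}\label{sizes}
\text{the eigenvalues of $M^u$ have absolute values }|B_1|^n,\dots,|B_i|^n.
\end{equation}
Likewise, those of $M^s$ have absolute values $|C_j|^n$. The multipliers are therefore multiplicatively independent. In particular none equals $1$, so the intersection with the diagonal is transverse.
\end{proof}

\section{Density of periodic points}\label{density}

\subsection{Products of matrices}
The products in Lemma \ref{displacement} are controlled by the following fact.

\begin{lem}\label{products}
Let $D=\diag(D_1,\dots,D_r)$ be a matrix over $L$ with $|D_1|>\dots>|D_r|>0$, and let $G_1,G_2,\dots$ be regular matrices over $\kappa$. There is $M\in\mathrm{GL}_r(L)$ with the following property. If $n\geq1$, $v\in\kappa^r$ and $(G_n,v)$ is regular, then for every $j$ the $j$-th coordinate of
$$M\cdot DG_1DG_2\cdots G_{n-1}Dv$$
has absolute value $|D_j|^n$.
\end{lem}

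\begin{proof}
Congruences below are modulo the maximal ideal of the valuation ring of $L$. On integral lower unitriangular matrices, the map $\ell\mapsto D\ell D^{-1}$ is a strict contraction with values congruent to $1$. On matrices congruent to $G_k$, the lower unitriangular factor is integral and $1$-Lipschitz, because its entries are ratios of minors with unit denominators.

By the contraction principle, there is thus a sequence of integral lower unitriangular matrices $\ell_k$ such that
$$G_kD\ell_{k+1}D^{-1}=\ell_ku_k\qquad(k\geq1),$$
with $u_k$ integral, upper triangular and with unit diagonal entries. Moreover $\ell_k$ is congruent to the lower factor of $G_k$. Put $M=D\ell_1^{-1}D^{-1}$. Using the relation repeatedly, we find
$$M\cdot DG_1\cdots G_{n-1}D\ell_n=Du_1D\cdots u_{n-1}D=D^n\prod_{k=1}^{n-1}D^{k-n}u_kD^{n-k}.$$
Each factor of the last product is integral and congruent to an invertible diagonal matrix. By regularity, all coordinates of $\ell_n^{-1}v$ are units. Applying both sides to $\ell_n^{-1}v$ proves the lemma.
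\end{proof}

\subsection{Equations near a point of the horseshoe}
Fix $w\in\Sigma_i^\Z$ and write $\xi=\xi_w$, $\eta=\eta_w$. A series $\Phi\in R[[\xi,\eta]]$ can be evaluated at $x(w')$ whenever $w'_0=w_0$.

\begin{pro}\label{key}
Let $w^\nu$ be a sequence of words converging to $w$, each differing from $w$ at some positive time. Suppose that $\Phi\in R[[\xi,\eta]]$ vanishes at $x(w^\nu)$ for all large $\nu$.
\begin{enumerate}
\item[(i)] If each $w^\nu$ also differs from $w$ at some negative time, then $\Phi=0$.
\item[(ii)] If each $w^\nu$ agrees with $w$ at all negative times, then $\Phi(\xi,0)=0$.
\end{enumerate}
\end{pro}

\begin{proof}
We prove (i). Suppose $\Phi=\sum\Phi_{IJ}\xi^I\eta^J\neq0$. Let $n=n_\nu$ and $m=m_\nu$ be the integers that Lemma \ref{displacement} attaches to $w^\nu$. Both tend to infinity.

Filter $R$ by the total degree in the variables $t_i,t_{i+1}$, omitting $t_{i+1}$ if $i=d$. For $0\neq c\in R$, let $\ord c$ be its order and $\operatorname{in}(c)\in R$ its homogeneous part of lowest degree. The matrices \eqref{special} are homogeneous of degree $1$. By Lemma \ref{displacement},
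$$\xi(x(w^\nu))=\xi^*+(\text{order}>n),\qquad\eta(x(w^\nu))=\eta^*+(\text{order}>m),$$
where
$$\xi^*=BG_{w_1}\cdots G_{w_{n-1}}Bv,\qquad\eta^*=CH_{w_{-1}}\cdots H_{w_{-m+1}}Cv'.$$
Here $v$ and $v'$ are vectors over $\kappa$, and the pairs $(G_{w_n},v)$ and $(H_{w_{-m}},v')$ are regular by Lemma \ref{regular}.

Let $e$ be the minimum of $\ord\Phi_{IJ}+n|I|+m|J|$ over the nonzero coefficients of $\Phi$. Let $\Psi$ be the sum of the terms $\operatorname{in}(\Phi_{IJ})\xi^I\eta^J$ for which this minimum is attained. The homogeneous part of degree $e$ of $\Phi(x(w^\nu))$ is $\Psi(\xi^*,\eta^*)$. Hence
\begin{equation}\label{initial}
\Psi(\xi^*,\eta^*)=0.
\end{equation}
A triple $(\ord\Phi_{IJ},|I|,|J|)$ attaining the minimum is minimal for the product order among all such triples. By Dickson's lemma there are finitely many minimal triples. After passing to a subsequence, $\Psi$ is therefore a fixed nonzero polynomial.

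Apply Lemma \ref{products} to $B$ and $(G_{w_k})_{k\geq1}$, and to $C$ and $(H_{w_{-k}})_{k\geq1}$. After a linear change of variables over $L$ that does not depend on $\nu$, we have $|\xi^*_j|=|B_j|^n$ and $|\eta^*_j|=|C_j|^m$.

If two distinct terms of the transformed polynomial have the same absolute value at $(\xi^*,\eta^*)$, then
$$r_1^{\,n}r_2^{\,m}=c.$$
Here $r_1$ is a Laurent monomial in the $|B_j|$, $r_2$ is a Laurent monomial in the $|C_j|$, and they are not both $1$. The numbers $r_1,r_2,c$ depend only on the two terms. By multiplicative independence, this equation determines $n$ if $r_1\neq1$, and determines $m$ if $r_2\neq1$. So it fails for large $\nu$. The terms of \eqref{initial} then have distinct nonzero absolute values, which is impossible.

For (ii), we have $\eta(x(w^\nu))=0$, and the same argument applies to the series $\Phi(\xi,0)$.
\end{proof}

A nonzero polynomial in $x$ with coefficients in $R$ gives a nonzero element of $R[[\xi,\eta]]$, since $x$ is a system of local coordinates on $\Gamma$ at $w_0$.

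\begin{proof}[Proof of Theorem \ref{main}(i)]
There are infinitely many periodic points, because $\delta_1\geq2$. Suppose that infinitely many of them have a Zariski closure different from $\P^d$. This closure is defined over $\overline K$, so it lies in a hypersurface defined over $K\subseteq\Frac R$.

Infinitely many of the points have the same index $i$. As $\Sigma_i^\Z$ is compact, we obtain distinct periodic words $w^\nu$ converging to a word $w$, with every $x(w^\nu)$ on the hypersurface. A periodic word is determined by its positive half, and also by its negative half. After discarding at most two terms, every $w^\nu$ differs from $w$ on both sides. This contradicts Proposition \ref{key}(i).
\end{proof}

\section{Periodic subvarieties}\label{subvarieties}

\subsection{Axes and their conjugates}
Let $o$ be a periodic point of period $n$. Its multipliers are multiplicatively independent, so $f_A^n$ is linear and diagonal in suitable formal coordinates at $o$. Distinct monomials in these coordinates have distinct eigenvalues. Consequently, as in \cite{ABR}, every invariant ideal of the completed local ring is generated by monomials.

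We call the $d$ formal coordinate curves the \emph{axes} at $o$. Each is the unique invariant smooth formal curve with its multiplier. Every invariant formal germ of positive dimension contains an axis. A multiplier, or its axis, is \emph{unstable} if its absolute value in $L$ exceeds $1$. The axes are defined over $\overline K$, and $\operatorname{Aut}(\overline K/K)$ permutes them as it permutes the pairs $(o,\mu)$, where $\mu$ is a multiplier at $o$.

\begin{lem}\label{conjfixed}
All pairs $(o,\mu)$ with $o$ a fixed point are conjugate over $K$.
\end{lem}

\begin{proof}
Consider the triples $(A',x,l)$ where $x\in X^\circ$, $l$ is a tangent line at $x$, and $A'\circ f$ fixes $(x,l)$. They form a torsor over the irreducible variety of pairs $(x,l)$, under the stabilizers of pointed lines. These stabilizers are connected, so the variety of triples is irreducible. Its generic fiber over $\PGL_{d+1}$ is then irreducible too. The geometric points of this fiber correspond to the pairs $(o,\mu)$.
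\end{proof}

\begin{lem}\label{conjunstable}
For a given periodic point $o$, all pairs $(o,\mu)$ with $\mu$ unstable are conjugate over $K$.
\end{lem}

\begin{proof}
Let $o$ correspond to a word $w\in\Sigma_i^\Z$ of period $n$, with $i\geq1$. We return to the ring $\sR$, where $B$ and $C$ are indeterminate. We claim that the characteristic polynomial $\chi\in\sR[X]$ of $M^u$ is irreducible over $\Frac\sR$.

The ring $\sR$ is factorial, so a monic factor $\chi_1$ has its coefficients in $\sR$. The constant term of $\chi_1$ divides $(\det B)^n$. Now $\det B$ is an irreducible homogeneous polynomial, hence is prime in $\sR$. So $\chi_1(0)$ is a unit times $(\det B)^r$ for some $r$. Specializing by \eqref{special} and using \eqref{sizes}, we get
$$\prod_{j\in J}|B_j|^n=\prod_{j=1}^i|B_j|^r$$
for a set $J$ of cardinality $\deg\chi_1$. By independence, $J$ is empty or everything. This proves the claim.

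Thus $\sR[X]/(\chi)$ is a domain. Over its fraction field we have the triple
$$\big(gT_{B,C}h,\ g\,x(w),\ X^{-1}\big),$$
which consists of a generic transformation, a periodic point of the corresponding twist of $f$, and a multiplier. By Theorem \ref{count}, its transcendence degree over $\bk_0$ is $\dim\PGL_{d+1}$.

For each unstable $\mu$, the specialization \eqref{special} extends by $X\mapsto\mu^{-1}$ and sends this triple to $(A,o,\mu)$. The latter has the same transcendence degree. So all the $(A,o,\mu)$ are generic points of one irreducible variety over $\bk_0$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}
Suppose that there is a periodic subvariety over $\overline K$ of dimension strictly between $0$ and $d$. Let $Y$ be the union of its iterates and of their conjugates over $K$. Then $Y$ is a proper closed subset without isolated points, and it is cut out by equations over $K$. If $x\in Y$ and $F$ is defined at $x$, then $F(x)\in Y$. We reach a contradiction in four steps.

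\medskip\noindent\emph{Step 1. If $\delta_i\geq2$ and $w\in\Sigma_i^\Z$, then some equation $\Phi$ of $Y$ satisfies $\Phi(\xi_w,0)\neq0$.}

Otherwise, by Lemma \ref{displacement}(ii), $Y$ contains $x(w')$ for every word $w'$ that agrees with $w$ at all times $n\leq0$. The forward shifts of these words are dense in $\Sigma_i^\Z$. Since $Y$ is closed and forward invariant, it contains $x(w')$ for all $w'\in\Sigma_i^\Z$. Infinitely many of these points are periodic, contrary to Theorem \ref{main}(i).

\medskip\noindent\emph{Step 2. $Y$ contains an unstable axis at some periodic point.}

The field $L$ is uncountable, so we may choose a point $x^{(0)}\in Y(L)$ that is generic in a component of $Y$ over a countable field of definition. It is not periodic, and it has a backward orbit $(x^{(n)})_{n\leq0}$ in $Y(L)$. By Lemma \ref{chain}, the index of this orbit is a constant $i$ for $n\ll0$. After shifting time, the orbit reduces to a symbol $\alpha_n\in\Sigma_i$ at each time $n\leq0$.

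Let $\Omega\subseteq\Sigma_i^\Z$ be the set of limit points of the sequences $(\alpha_{n+k})_{k\leq-n}$ as $n\to-\infty$. It is nonempty, closed and invariant under $\sigma^{\pm1}$. By \eqref{shadow}, $x(w)\in Y$ for every $w\in\Omega$.

Suppose that $\Omega$ is infinite. Then its words have infinitely many different positive halves, since otherwise the number of blocks of each length would be bounded. So there is a sequence $w^\nu\to w$ in $\Omega$ whose terms all differ from $w$ at some positive time. A subsequence satisfies the hypothesis of (i) or (ii) in Proposition \ref{key}. In both cases every equation $\Phi$ of $Y$ satisfies $\Phi(\xi_w,0)=0$, contrary to Step 1.

So $\Omega$ is finite, and its words have a common period $N$. Then $\alpha_{n-N}=\alpha_n$ for $n\ll0$, as otherwise some word of $\Omega$ would not have period $N$. After another shift, $\alpha_n=w_n$ for all $n\leq0$, with $\sigma^Nw=w$. The points $x^{(-kN)}$ lie in $Y\cap\{\eta_w=0\}$, converge to $o=x(w)$, and differ from $o$. Hence the analytic germ of this intersection at $o$ has positive dimension. It is invariant, so it contains an axis. This axis is unstable by Lemma \ref{derivative}.

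\medskip\noindent\emph{Step 3. $Y$ contains a fixed point.}

Let $o=x(w)$ be given by Step 2, with index $i\geq1$ and period $N$. By Lemma \ref{conjunstable}, $Y$ contains all unstable axes at $o$. In particular it contains the axis of the largest multiplier, whose absolute value is $|\tau_i|^{-N}$. In the $i$-th chart, consider the cone
$$\sK=\{v:\ |v_0|>|v_j|\text{ for all }j\neq0\}.$$
Along the orbit of $o$ the differential of $\varphi$ is integral. The map $T$ multiplies the coordinate $0$ by $\tau_i^{-1}$, and the other coordinates by strictly smaller factors. So a tangent vector $v$ to this axis must grow by exactly $|\tau_i|^{-1}$ at each step, which forces $v\in\sK$.

The vector $v$ lies in the tangent cone of $Y$ at $o$, so some branch of a curve in $Y$ is tangent to it. Along this branch we find points $x\in Y(L)$ with $x-o\in\sK$ and with $|x-o|$ equal to any sufficiently small positive number. Choose $x$ so that $|x-o|$ is not a power of $|\tau_i|$.

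At a symbol $\alpha$, the derivative $\partial\varphi_0/\partial x_0$ is the last diagonal entry of $G_\alpha^{-1}$. It is nonzero because $G_\alpha$ is regular. Therefore, as long as $F^n(x)-F^n(o)$ lies in $\sK$ and has norm $r<1$, applying $\varphi$ gives a difference of norm $r$, attained at the coordinate $0$. Applying $T$ then shows that $F^{n+1}(x)-F^{n+1}(o)$ lies in $\sK$ and has norm $r/|\tau_i|$.

By the choice of $x$ this norm never equals $1$, so at some time it exceeds $1$. At that time $F^n(x)$ reduces to the point $V_0=[1:0:\dots:0]$. By Lemmas \ref{position} and \ref{chain}, the orbit is defined from then on and has index $0$. There is only one symbol of index $0$. By \eqref{shadow}, the orbit converges to the corresponding fixed point, which thus lies in $Y$.

\medskip\noindent\emph{Step 4. Conclusion.}

The germ of $Y$ at this fixed point is invariant and has positive dimension, so it contains an axis. By Lemma \ref{conjfixed}, $Y$ contains every axis at every fixed point. Take a constant word $w\in\Sigma_1^\Z$. The germ $\{\eta_w=0\}$ is an invariant smooth curve, hence an axis. So all equations of $Y$ vanish on it. As $\delta_1\geq2$, this contradicts Step 1.

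\medskip
This proves the first assertion of (ii). Now take an infinite orbit in $\P^d(\bk)$. The Zariski closures of its tails decrease to a closed set $Z$ of positive dimension. The map $f_A$ is defined at the generic point of each component of $Z$, and $f_A(Z)$ is dense in $Z$. So $f_A$ permutes the components of maximal dimension. They are periodic, and therefore $Z=\P^d$.\qed

\begin{proof}[Proof of Corollary \ref{cremona}]
Suppose $\pi\circ f_A=\psi\circ\pi$, where $\pi:\P^d\dashrightarrow S$ is dominant and $0<\dim S<d$. Choose a dense open set on which $\pi$ is a morphism with fibers of pure dimension $d-\dim S$, and on whose image $\psi$ is defined. By Theorem \ref{main}(i), some periodic orbit lies entirely in this open set. The map $f_A$ is \'etale along it, so it acts on the finite set of components of fibers passing through the orbit. One of these components is periodic, contrary to Theorem \ref{main}(ii).

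Birational maps are separable. An irreducible component $\mathcal S$ of the space of birational maps of a given degree is defined over the algebraic closure of the prime field. It is stable under left composition with the connected group $\PGL_{d+1}$. If $f$ is a generic point of $\mathcal S$ and $A$ is generic over the field of definition of $f$, then $f_A$ is again a generic point of $\mathcal S$. So every generic point of $\mathcal S$ has the stated properties.
\end{proof}

\section{The case of countable fields}\label{small}

We finish with Theorem \ref{anyfield}. For this we specialize the horseshoe of index $1$ over a discrete valuation ring.

\begin{proof}[Proof of Theorem \ref{anyfield}]
Fix a proper closed subset $\mathcal E\subset\PGL_{d+1}$. Choose general $g,h\in\PGL_{d+1}(\bk)$ and $C_0\in\mathrm{GL}_{d-1}(\bk)$, and take $i=1$. Then Lemma \ref{position} holds, and $gT_{1,C_0}h\notin\mathcal E$. Let $\alpha=(a,b)$ and $\alpha'=(a',b')$ be distinct symbols in $\Sigma_1$, and put $v=b'^s-b^s\neq0$. As $C_0$ is general, $C_0v$ is a cyclic vector for $C_0H_\alpha$.

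There is an infinite finitely generated subring $D\subset\bk$ over which all these data are defined. Enlarging $D$, we may assume that $\varphi$ is \'etale over $D$ at the symbols, that the series $U$ and $S$ have coefficients in $D$, and that $C_0$, the matrices $G$ and $H$, and the determinant expressing cyclicity are invertible over $D$. The constructions of Section \ref{horseshoe} then take place in $D[[B,C]]$.

The ring $D$ is not a field, so it lies in a discrete valuation ring of $\Frac D$. Let $O$ be the completion of this valuation ring. For a nonzero $\pi\in\Frac D$ in the maximal ideal of $O$, specialize at
$$B=\pi,\qquad C=\pi C_0,\qquad A=gT_{B,C}h.$$
For all but finitely many $\pi$ we have $A\notin\mathcal E$.

By Lemma \ref{derivative}, periodic words give non-critical periodic points $x(w)\in O^d$ with no multiplier equal to $1$. These points are isolated, hence algebraic over $\Frac D$. So it suffices to show that their Zariski closure $Z$ over $\Frac O$ is $\P^d$. By continuity, $Z$ contains $x(w)$ for every word $w$.

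Suppose $Z\neq\P^d$. The smooth locus of $Z$ contains some $x(w)$. By continuity we may assume that $w_n=\alpha$ for $n\ll0$. Choose a polynomial $\Phi$ vanishing on $Z$ whose differential at $x(w)$ is nonzero, and write it in the coordinates $(\xi_w,\eta_w)$.

Changing $w$ at a single large positive time gives, by Lemma \ref{displacement}, points $(\xi,0)\in Z$ with $0\neq\xi\to0$. Since $\xi$ is a single coordinate, $\partial_\xi\Phi(0)=0$. So $\partial_\eta\Phi(0)\neq0$, and we let $\lambda$ be a multiple of this linear form that is integral with nonzero reduction.

Changing $w$ at a single time $-m\ll0$ from $\alpha$ to $\alpha'$ gives points $(0,\eta)\in Z$ with
$$\eta\equiv\pi^mM(C_0H_\alpha)^{m-m_0}C_0v\pmod{\pi^{m+1}},$$
where $M\in\mathrm{GL}_{d-1}(O)$ and $m_0$ do not depend on $m$. The nonlinear terms of $\Phi(0,\eta)$ are bounded by a constant times $|\pi|^{2m}$. Hence the reduction of $\lambda$ vanishes on $M(C_0H_\alpha)^{m-m_0}C_0v$ for all large $m$. By cyclicity, the reductions of these vectors span the whole space. This is a contradiction.
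\end{proof}

\end{document}
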